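\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\nil}{\mathbf{0}}
\newcommand{\hmg}{\mathbin{|^{\negmedspace\scriptstyle /}}}
\newcommand{\pc}{\mathbin{|}}
\newcommand{\mv}[1]{\xrightarrow{#1}}
\newcommand{\wk}[1]{\stackrel{#1}{\Longrightarrow}}
\newcommand{\bis}{\mathrel{\underline{\leftrightarrow}_{2S}}}
\newcommand{\bb}{\mathrel{\underline{\leftrightarrow}_{b}}}
\newcommand{\rbb}{\mathrel{\underline{\leftrightarrow}_{rb}}}
\newcommand{\HCCS}{\mathrm{CCS}_H}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Split-2 Bisimilarity has a Finite Basis]{Split-2 Bisimilarity
has a Finite Basis over CCS with Hennessy's Merge, but Timed
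Congruence has None}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aceto, Fokkink, Ingolfsdottir and Luttik gave finitely many axioms that
prove all closed equations valid modulo split-2 bisimilarity over CCS
with Hennessy's merge. This note shows that their axioms also prove all
valid equations with variables. It then asks whether finite
axiomatizability survives abstraction from internal steps. It does for
the rooted branching version of split-2 bisimilarity, and as a
consequence Hennessy's merge alone suffices for a finite
ground-complete axiomatization of ordinary rooted branching
bisimilarity. It does not for Hennessy's timed congruence: neither that
relation nor observational congruence has a finite ground-complete
axiomatization, with or without Hennessy's merge. This completes the
answer to a question raised by the above authors in 2005.
\end{abstract}

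\maketitle

\section{Introduction}

This note is concerned with the equational theory of parallel
composition in semantics where actions have a start and a finish. Its
point of departure is a theorem of Aceto, Fokkink, Ingolfsdottir and
Luttik~\cite{Split}: split-2 bisimilarity has a finite axiomatization
over the closed terms of $\HCCS$, the extension of CCS~\cite{Mi89} with
Hennessy's merge~\cite{He88}. We remove the restriction to closed
terms, and study what becomes of the theorem when internal steps are
unobservable. We begin with the results against which ours should be
measured. (Throughout, CCS is taken without recursion, restriction and
relabelling, and claims that an axiom system is finite assume finitely
many actions.)

Hennessy and Milner~\cite{HM85} axiomatized bisimilarity over CCS by
means of an infinite schema, the expansion law. Bergstra and
Klop~\cite{BK84} replaced it by finitely many laws for two auxiliary
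operators, the left merge and the communication merge, and
Moller~\cite{Mo90a,Mo90b} proved that some auxiliary operator is
needed. With both operators there is even a finite \emph{basis}, that
is, a finite set of valid equations that proves all valid equations
between open terms~\cite{Base}. Hennessy's merge combines the two
operators into one. It does not yield a finite axiomatization of
bisimilarity~\cite{NoFin}, and under natural assumptions neither does
any other single binary operator~\cite{Two}. The theorem
of~\cite{Split} shows that this obstacle disappears, for closed terms,
when actions are split.

The paper~\cite{Split} leaves open whether observational congruence and
its split version, Hennessy's \emph{t-observational} or \emph{timed}
congruence, are finitely axiomatizable over CCS or over $\HCCS$. Later
work has dealt with CCS under interleaving semantics. Observational
congruence has no finite basis there~\cite{Lost}, and the congruences
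between rooted branching bisimilarity and observational congruence have
no finite axiomatization~\cite{Branching,WeakNeg}. The accompanying
positive results, which include a finite basis for rooted branching
bisimilarity, use both operators of Bergstra and
Klop~\cite{Branching,WeakPos}. We are not aware of any later result on
the open equations of split-2 bisimilarity, or on finite
axiomatizability over $\HCCS$ in a weak semantics.

We prove the following.
\begin{enumerate}
\item The axiom system of~\cite{Split} is a basis for split-2
  bisimilarity over $\HCCS$, whatever the set of actions
  (Theorem~\ref{Thm:basis}). The main theorem of~\cite{Split} is the
  special case of closed terms.
\item Six further laws give a finite ground-complete axiomatization of
  rooted branching split-2 bisimilarity (Theorem~\ref{Thm:branching}).
  One more gives such an axiomatization of ordinary rooted branching
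  bisimilarity (Corollary~\ref{Cor:rbb}). For closed terms, therefore,
  one auxiliary operator does the work of the two used
  in~\cite{Branching}.
\item If there is at least one action name, then neither
  t-observational congruence nor observational congruence has a finite
  ground-complete axiomatization over $\HCCS$ or over CCS
  (Theorem~\ref{Thm:negative}). Of these four cases, observational
  congruence over CCS was known.
\end{enumerate}
The first two results use the operational rules of~\cite{Split}. The
third uses the reading of the merge that goes with Hennessy's
congruence, in which the arguments may perform internal steps before
they synchronize. We do not claim that the axiom systems in the second
result are complete for open terms.

\medskip

Section~\ref{Sect:language} fixes the language and lists what we use
from~\cite{Split}. The first two results are proved in
Sects.~\ref{Sect:basis} and~\ref{Sect:branching}. The third is proved
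for $\HCCS$ in Sect.~\ref{Sect:weak} and for CCS in
Sect.~\ref{Sect:ccs}.

\section{The language $\HCCS$}\label{Sect:language}

Let $\Lambda$ be a set of names and $\bar\Lambda$ a disjoint set of
complements, with $\bar{\bar a}=a$. The letters $a,b$ denote
\emph{visible actions}, the elements of $\Lambda\cup\bar\Lambda$, and
$\mu$ ranges over $A=\Lambda\cup\bar\Lambda\cup\{\tau\}$. The
\emph{terms} of $\HCCS$ are given by
\[
t ::= x \;\mid\; \nil \;\mid\; \mu t \;\mid\; t+t \;\mid\;
(t\pc t) \;\mid\; (t\hmg t)\enspace,
\]
where $x$ is one of the variables $x_1,x_2,\dots$. CCS terms are those
without Hennessy's merge $\hmg$. Prefixing binds most strongly and $+$
least. We drop trailing $\nil$'s, write $\mu^m$ for $m$ prefixes $\mu$
followed by $\nil$, and read the empty sum as $\nil$. Closed terms are
called \emph{processes} and are denoted by $p,q,r$.

\emph{States} are given by $s::=p\mid a_Sp\mid (s\pc s)$, where $a_Sp$
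stands for $ap$ after $a$ has started. An \emph{event} $e$ is an action,
the start $S(a)$ of a visible action, or its finish $F(a)$. The
transitions between states are defined in Table~\ref{tab:sos}. If
$s\mv{e}s'$, then $s'$ is an \emph{$e$-derivative} of $s$. The
\emph{depth} of $s$ is the length of its longest transition sequence.

\begin{table}
\caption{Transition rules}\label{tab:sos}
\begin{gather*}
ap\mv{S(a)}a_Sp\qquad a_Sp\mv{F(a)}p\qquad \mu p\mv{\mu}p\qquad
\frac{p\mv{e}s}{p+q\mv{e}s}\qquad\frac{q\mv{e}s}{p+q\mv{e}s}\\[1ex]
\frac{s_1\mv{e}s_1'}{s_1\pc s_2\mv{e}s_1'\pc s_2}\qquad
\frac{s_2\mv{e}s_2'}{s_1\pc s_2\mv{e}s_1\pc s_2'}\qquad
\frac{s_1\mv{a}s_1'\quad s_2\mv{\bar a}s_2'}
     {s_1\pc s_2\mv{\tau}s_1'\pc s_2'}\\[1ex]
\frac{p\mv{e}s}{p\hmg q\mv{e}s\pc q}\qquad
\frac{p\mv{a}p'\quad q\mv{\bar a}q'}{p\hmg q\mv{\tau}p'\pc q'}
\end{gather*}
\end{table}

\begin{defi}
\emph{Split-2 bisimilarity} $\bis$ is the largest symmetric relation on
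states such that, if $s_1\bis s_2$, then every $e$-derivative of $s_1$
is related to some $e$-derivative of $s_2$.
\end{defi}

An equation $t\approx u$ is \emph{sound} modulo a congruence if the
congruence relates $\sigma(t)$ and $\sigma(u)$ for every closed
substitution $\sigma$. A set of sound equations is
\emph{ground-complete} if it proves all sound closed equations, and a
\emph{basis} if it proves all sound equations. The main theorem
of~\cite{Split} is that the system $\E$ in Table~\ref{tab:E} is
ground-complete modulo $\bis$.

\begin{table}
\caption{The axiom system $\E$ of~\cite{Split}}\label{tab:E}
\[
\begin{array}{lrcl}
\mathrm{A1}& x+y&\approx&y+x\\
\mathrm{A2}& (x+y)+z&\approx&x+(y+z)\\
\mathrm{A3}& x+x&\approx&x\\
\mathrm{A4}& x+\nil&\approx&x\\
\mathrm{HM1}& (x+y)\hmg z&\approx&x\hmg z+y\hmg z\\
\mathrm{HM2}& (x\hmg y)\hmg z&\approx&x\hmg(y\pc z)\\
\mathrm{HM3}& x\hmg\nil&\approx&x\\
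\mathrm{HM4}& \nil\hmg x&\approx&\nil\\
\mathrm{HM5}& \tau x\hmg y&\approx&\tau(x\pc y)\\
\mathrm{HM6}& ax\hmg(\bar ay\hmg w+z)&\approx&
   ax\hmg(\bar ay\hmg w+z)+\tau(x\pc y\pc w)\\
\mathrm{M}& x\pc y&\approx&x\hmg y+y\hmg x
\end{array}
\]
\end{table}

A state $s$ is \emph{prime} if it is not split-2 bisimilar to $\nil$,
and $s\bis s_1\pc s_2$ implies that $s_1\bis\nil$ or $s_2\bis\nil$. We
rely on the following results.

\begin{fact}[{\cite[Sects.~2 and~3]{Split}}]\label{Fact:old}\hfill
\begin{enumerate}
\item The relation $\bis$ is a congruence on processes, and $\E$ is
  sound modulo $\bis$.
\item States modulo $\bis$ form a commutative monoid under $\pc$ with
  unit $\nil$. Depth is invariant under $\bis$ and additive over $\pc$.
\item Modulo $\bis$, every state is a parallel composition of primes,
  and these are unique up to their order. In particular, the monoid is
  cancellative.
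\item If $a_Sp\pc p'\bis a_Sq\pc q'$ for processes $p,p',q,q'$, then
  $p\bis q$ and $p'\bis q'$.
\end{enumerate}
\end{fact}

\section{A Basis for Split-2 Bisimilarity over $\HCCS$}
\label{Sect:basis}

Our first aim is to show that variables call for no additional axioms.
The set $\Lambda$ may be empty, finite or infinite.

\begin{thm}\label{Thm:basis}
For all $\HCCS$ terms $t,u$, possibly containing variables, the
equation $t\approx u$ is sound modulo $\bis$ if, and only if,
$\E\vdash t\approx u$.
\end{thm}

Soundness is part of Fact~\ref{Fact:old}. For completeness we extend
the normal forms of~\cite{Split} to open terms. We then separate them
by substituting processes of large branching degree for the variables,
an idea taken from~\cite{Base}. In this section and the next, sums are
read modulo A1 and A2.

\begin{defi}\label{Def:nf}
A \emph{normal form} is a finite sum $N$ of terms of the shapes
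\[
aN_1\hmg N_2,\qquad \tau N_1,\qquad x\hmg N_1\enspace,
\]
whose \emph{components} $N_1,N_2$ are normal forms, and which is
\emph{saturated}: whenever $aN_1\hmg N_2$ is a summand of $N$ and
$\bar aM_1\hmg M_2$ is a summand of $N_2$, there is a summand
$\tau N_3$ of $N$ with $\E\vdash N_3\approx N_1\pc M_1\pc M_2$.
\end{defi}

Define the \emph{weight} of a term by $\|\nil\|=0$, $\|x\|=1$,
$\|\mu t\|=1+\|t\|$, $\|t+u\|=\max(\|t\|,\|u\|)$ and
$\|t\pc u\|=\|t\hmg u\|=\|t\|+\|u\|$.

\begin{prop}[Normalization]\label{Prop:nf}
Every term $t$ is provably equal in $\E$ to a normal form of weight at
most $\|t\|$, which is closed if $t$ is.
\end{prop}

\begin{proof}
We first show, by structural induction, that $t$ is provably equal to a
sum of terms $au\hmg v$, $\tau u$ and $x\hmg v$, each of weight at most
$\|t\|$. For variables and visible prefixes use HM3. The cases of
$\nil$, $\tau u$ and sums are immediate. For $t_1\hmg t_2$, expand
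$t_1$, distribute by HM1 (or use HM4 if the sum is empty), and apply
HM2 or HM5 to each summand. For $t_1\pc t_2$, apply M and treat both
summands in that way.

Now use induction on $\|t\|$. The terms $u,v$ above have weight less
than $\|t\|$, so they can be replaced by normal forms. For each
resulting summand $aN_1\hmg N_2$ and each summand $\bar aM_1\hmg M_2$
of $N_2$, axioms HM6 and A4 let us add the summand
$\tau(N_1\pc M_1\pc M_2)$. Its weight is less than $\|t\|$, so its
argument can be normalized as well. The added summands create no new
saturation requirements, and no step introduces a variable.
\end{proof}

We shall substitute only processes that cannot communicate. Saturation
then lets us read the transitions of a normal form off its summands.

\begin{lem}\label{Lem:trans}
Let $N$ be a normal form, and let $\sigma(x)=\tau c_x$ for each
variable $x$, where $c_x$ is a process. Up to $\bis$,
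\begin{enumerate}
\item the $S(a)$-derivatives of $\sigma(N)$ are the states
  $a_S\sigma(N_1)\pc\sigma(N_2)$ for the summands $aN_1\hmg N_2$ of
  $N$, and
\item its $\tau$-derivatives are the processes $\sigma(N_1)$ for the
  summands $\tau N_1$, and $c_x\pc\sigma(N_1)$ for the summands
  $x\hmg N_1$.
\end{enumerate}
\end{lem}

\begin{proof}
The instance of a summand $\tau N_1$ or $x\hmg N_1$ has exactly one
transition, the $\tau$-transition listed. The only other source of a
$\tau$-transition is a communication in the instance of a summand
$aN_1\hmg N_2$. This needs an $\bar a$-transition of $\sigma(N_2)$,
which must come from a summand $\bar aM_1\hmg M_2$ of $N_2$. The target
is then $\sigma(N_1\pc M_1\pc M_2)$. By saturation and soundness, it is
split-2 bisimilar to $\sigma(N_3)$ for some summand $\tau N_3$ of $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:basis}]
Let $t\approx u$ be sound. By Proposition~\ref{Prop:nf} we may take $t$
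and $u$ to be normal forms. Let $\mathcal N$ be the least set that
contains $t$ and $u$ and is closed under taking components, and let $W$
bound the number of summands of each member of $\mathcal N$. Put
\[
\sigma(x_i)=\tau c_{x_i},\qquad\text{where}\quad
c_{x_i}=\sum_{j=1}^{W+i}\tau^j\enspace.
\]
The processes $c_x$ have distinct depths, and they are prime. Indeed,
if $c_x\bis s_1\pc s_2$, then $s_1$ and $s_2$ have only
$\tau$-transitions. So $c_x\mv{\tau}\nil$ is matched by a move of just
one of them, and the other is split-2 bisimilar to $\nil$.

Call a state \emph{wide} if it has more than $W$ pairwise inequivalent
$\tau$-derivatives. This property is invariant under $\bis$. Every
state $c_x\pc s$ is wide, since its derivatives $\tau^{j-1}\pc s$ have
distinct depths. By Lemma~\ref{Lem:trans}, $\sigma(N)$ is not wide for
any $N\in\mathcal N$.

We show, by induction on the sum of the sizes of $N,M\in\mathcal N$,
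that $\sigma(N)\bis\sigma(M)$ implies $\E\vdash N\approx M$. By
symmetry and A1--A4, it is enough to prove each summand of $N$ equal to
a summand of $M$. In each of the three cases we apply
Lemma~\ref{Lem:trans} to $M$.
\begin{itemize}
\item \textsc{Summand $aN_1\hmg N_2$.} There is a summand
  $aM_1\hmg M_2$ of $M$ with
  \[
  a_S\sigma(N_1)\pc\sigma(N_2)\bis a_S\sigma(M_1)\pc\sigma(M_2)
  \enspace.
  \]
  Fact~\ref{Fact:old}(4) and the induction hypothesis give
  $\E\vdash N_i\approx M_i$ for $i=1,2$.
\item \textsc{Summand $\tau N_1$.} As $\sigma(N_1)$ is not wide, the
  matching transition comes from a summand $\tau M_1$ with
  $\sigma(N_1)\bis\sigma(M_1)$. The induction hypothesis applies.
\item \textsc{Summand $x\hmg N_1$.} As $c_x\pc\sigma(N_1)$ is wide, the
  matching transition comes from a summand $y\hmg M_1$ with
  $c_x\pc\sigma(N_1)\bis c_y\pc\sigma(M_1)$. The prime $c_x$ does not
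  occur in the decomposition of $\sigma(M_1)$, because that process is
  not wide. By Fact~\ref{Fact:old}(3), $c_x\bis c_y$ and
  $\sigma(N_1)\bis\sigma(M_1)$. So $x=y$, and the induction hypothesis
  applies.
\end{itemize}
Since $\sigma(t)\bis\sigma(u)$, we conclude that $\E\vdash t\approx u$.
\end{proof}

\section{An Axiomatization of Branching Split-2 Bisimilarity over
$\HCCS$}\label{Sect:branching}

We now abstract from internal steps in the manner of van Glabbeek and
Weijland~\cite{GW96}. Write $\Rightarrow$ for the reflexive and
transitive closure of $\mv{\tau}$.

\begin{defi}\label{Def:bb}
\emph{Branching split-2 bisimilarity} $\bb$ is the largest symmetric
relation on states such that, if $s_1\bb s_2$ and $s_1\mv{e}s_1'$, then
\begin{itemize}
\item $e=\tau$ and $s_1'\bb s_2$, or
\item $s_2\Rightarrow s_3\mv{e}s_3'$ for some states with
  $s_1\bb s_3$ and $s_1'\bb s_3'$.
\end{itemize}
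Its \emph{rooted} version is defined on processes: $p\rbb q$ if each
$e$-derivative of either process is related by $\bb$ to an
$e$-derivative of the other.
\end{defi}

Restricting these definitions to processes and to events in $A$ gives
ordinary (rooted) branching bisimilarity. As on any transition system,
$\bb$ is an equivalence with the \emph{stuttering property}: if
$s\Rightarrow s'\Rightarrow s''\bb s$, then
$s'\bb s$~\cite{Ba96,GW96}. It is preserved by $a_S$, and by $\pc$
through the usual argument for CCS. In each rule of
Table~\ref{tab:sos}, the target is built from the arguments and their
derivatives with these two operators only. Hence $\rbb$ is a congruence
over $\HCCS$, and so, for the same reason, is ordinary rooted branching
bisimilarity.

Let $\E_b$ consist of $\E$ and the laws in Table~\ref{tab:B}. It is
finite when $A$ is. Law B1 is the branching axiom of~\cite{GW96}. The
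others exploit the fact that a $\tau$ in the right argument of $\hmg$
hides what follows it from the initial communication. This lets us deal
with the summands of that argument one at a time.

\begin{table}
\caption{The additional axioms of $\E_b$ (in B5, $b\neq\bar a$)}
\label{tab:B}
\small
\[
\begin{array}{lrcl}
\mathrm{B1}&\mu(\tau(x+y)+x)&\approx&\mu(x+y)\\
\mathrm{B2}&x\hmg y&\approx&x\hmg(\tau y+y)\\
\mathrm{B3}&x\hmg(\tau(y+z+w)+y+z)&\approx&x\hmg(\tau(y+z+w)+y)\\
&&&{}+x\hmg(\tau(y+z+w)+z)\\
\mathrm{B4}&x\hmg(\tau(\tau y+w)+\tau y)&\approx&x\hmg\tau(\tau y+w)\\
\mathrm{B5}&ax\hmg(\tau(by\hmg z+w)+by\hmg z)&\approx&
   ax\hmg\tau(by\hmg z+w)\\
\mathrm{B6}&ax\hmg(\tau(\bar ay\hmg z+w)+\bar ay\hmg z)&\approx&
   ax\hmg\tau(\bar ay\hmg z+w)+\tau(x\pc y\pc z)
\end{array}
\]
\end{table}

\begin{thm}\label{Thm:branching}
For all processes $p,q$, we have $p\rbb q$ if, and only if,
$\E_b\vdash p\approx q$.
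\end{thm}

\begin{prop}[Soundness]
The system $\E_b$ is sound modulo $\rbb$.
\end{prop}

\begin{proof}
The laws of $\E$ are sound since $\bis$ is included in $\rbb$ on
processes. We have $\tau(p+q)+p\bb p+q$ for all $p,q$, which gives B1.
It also shows that, in a closed instance of any of B2--B6, the right
arguments of the outermost merges are all related by $\bb$. So the
transitions in which the left argument moves alone match. It remains to
compare communications. In B2 they are those of $x$ with $y$ on both
sides, and in B3 those of $x$ with $y$ or $z$. In B4 and B5 there are
none. In B6 there is one on the left, and it corresponds to the last
summand on the right.
\end{proof}

For a summand $R$ of a closed normal form, put
$R^\circ=aN_1\hmg\tau N_2$ if $R=aN_1\hmg N_2$, and $R^\circ=R$ if
$R=\tau N_1$. Let $N^\circ$ be the sum of the terms $R^\circ$ over the
summands $R$ of $N$.

\begin{lem}\label{Lem:circ}
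$\E_b\vdash N\approx N^\circ$ for every closed normal form $N$.
\end{lem}

\begin{proof}
Consider a summand $aN_1\hmg N_2$. By B2 it equals
$aN_1\hmg(\tau N_2+N_2)$. If $N_2=\nil$, apply A4. Otherwise, repeated
use of B3 turns it into the sum of the terms $aN_1\hmg(\tau N_2+R)$,
where $R$ ranges over the summands of $N_2$. By B4--B6, each of these
equals $aN_1\hmg\tau N_2$, with the extra summand
$\tau(N_1\pc M_1\pc M_2)$ if $R=\bar aM_1\hmg M_2$. By saturation, the
extra summands are absorbed by $\tau$-summands of $N$.
\end{proof}

The other ingredient of the completeness proof is a counterpart of
Fact~\ref{Fact:old}(4). Cancellation results of this kind go back to
Hennessy~\cite{He88}.

\begin{prop}\label{Prop:cancel}
If $a_Sp\pc p'\bb a_Sq\pc q'$ for processes $p,p',q,q'$, then $p\bb q$
and $p'\bb q'$.
\end{prop}

We first derive completeness from this proposition, and prove it
afterwards. The case distinction on inert summands below is the
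standard one for branching bisimilarity; see, e.g.,~\cite{AFGI96}.

\begin{prop}[Completeness]
If $p\rbb q$, then $\E_b\vdash p\approx q$.
\end{prop}

\begin{proof}
All equations in this proof are derived in $\E_b$. We first show that
closed normal forms $N,M$ satisfy
\begin{equation}\label{Eqn:tau}
N\bb M\quad\text{implies}\quad \tau N\approx\tau M\enspace,
\end{equation}
by induction on the sum of their sizes.

Associate with a summand $aN_1\hmg N_2$ its $S(a)$-transition, and with
a summand $\tau N_1$ its $\tau$-transition. Call a summand $R$ of $N$
\emph{matched} in $M$ if $M$ has a transition with the same label and a
$\bb$-related target. We claim that
\begin{equation}\label{Eqn:absorb}
\text{if $R$ is matched in $M$, then } M\approx M+R^\circ\enspace.
\end{equation}
If $R=\tau N_1$, then by Lemma~\ref{Lem:trans} there is a summand
$\tau M_1$ of $M$ with $N_1\bb M_1$, and $\tau N_1\approx\tau M_1$ by
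induction. If $R=aN_1\hmg N_2$, then Proposition~\ref{Prop:cancel}
gives a summand $aM_1\hmg M_2$ of $M$ with $N_i\bb M_i$, so that
$\tau N_i\approx\tau M_i$ for $i=1,2$. Since B1 yields
$a\tau y\approx ay$, we get $R^\circ\approx aM_1\hmg\tau M_2$. Now
(\ref{Eqn:absorb}) follows from Lemma~\ref{Lem:circ}.

Assume that $N\bb M$, and call a summand $\tau N_1$ of $N$ \emph{inert}
if $N_1\bb N$. If $M$ has no inert summand, then by
Lemma~\ref{Lem:trans} and the stuttering property every non-inert
summand of $N$ is matched in $M$. Up to symmetry there are three cases.
\begin{itemize}
\item Neither term has an inert summand. By (\ref{Eqn:absorb}) and
  Lemma~\ref{Lem:circ}, $M\approx M+N\approx N$.
\item They have inert summands $\tau N_1$ and $\tau M_1$. Three uses of
  the induction hypothesis give
  $\tau N\approx\tau M_1\approx\tau N_1\approx\tau M$.
\item Only $N$ has inert summands. By induction each of them equals
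  $\tau M$. Let $r$ be the sum of the terms $R^\circ$ over the other
  summands $R$ of $N$. Then $N\approx\tau M+r$, and $M\approx r+M$ by
  (\ref{Eqn:absorb}). So B1 gives
  $\tau N\approx\tau(\tau(r+M)+r)\approx\tau(r+M)\approx\tau M$.
\end{itemize}
Thus (\ref{Eqn:tau}), and with it (\ref{Eqn:absorb}), holds for all
closed normal forms. If $p\rbb q$, let $N$ and $M$ be closed normal
forms of $p$ and $q$. Every summand of either is matched in the other,
so $M\approx M+N\approx N$.
\end{proof}

To complete the proof of Theorem~\ref{Thm:branching}, it remains to
establish the cancellation result. The argument needs no decomposition
theorem.

\begin{proof}[Proof of Proposition~\ref{Prop:cancel}]
We read states modulo the monoid laws for $\pc$. A state is then the
parallel composition of a process and some states $b_Sr$, which we call
\emph{pending}. Only $S$-events create pending components, and only
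$F$-events remove them.

\smallskip\noindent\textsc{Step 1.} \emph{If $s_1\bb s_2$ and $a_Sp$ is
pending in $s_1$, then some $a_Sr$ with $p\bb r$ is pending in $s_2$.}

From $s_1$, finish all other pending components, and then perform
actions in $A$ for as long as possible. The result is equivalent to
$a_Sp$. A matching computation of $s_2$ contains no $S$-event, so it
ends in a state $s\bb a_Sp$ whose pending components were pending in
$s_2$. In any computation of $a_Sp$, the first event other than $\tau$
is $F(a)$ and the second is not an $F$-event. The same holds for $s$.
So $s=a_Sr\pc r'$ for some process $r'$ all of whose computations
consist of $\tau$'s. Hence $a_Sp\bb a_Sr$, and therefore $p\bb r$.

\smallskip\noindent\textsc{Step 2.} \emph{If
$a_Sp\pc s_1\bb a_Sp\pc s_2$, then $s_1\bb s_2$.}

Let $\mathcal R$ be the set of all such pairs $(s_1,s_2)$. We check
that it meets the conditions of Definition~\ref{Def:bb}. Let
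$s_1\mv{e}s_1'$, and note that $a_Sp$ takes part in no
$\tau$-transition. Either $e=\tau$ and $(s_1',s_2)\in\mathcal R$, or
there are $s_3$ and $s$ with
\[
s_2\Rightarrow s_3,\qquad (s_1,s_3)\in\mathcal R,\qquad
a_Sp\pc s_3\mv{e}s\bb a_Sp\pc s_1'\enspace.
\]
If the last transition is a move of $s_3$, we are done. Otherwise
$e=F(a)$ and $s=p\pc s_3$. By Step~1, $s_3=a_Sr\pc s_4$ with $p\bb r$.
Then $s_3\mv{F(a)}r\pc s_4$ and
$a_Sp\pc r\pc s_4\bb p\pc a_Sr\pc s_4=s$. So
$(s_1',r\pc s_4)\in\mathcal R$, as required.

\smallskip
Now let $a_Sp\pc p'\bb a_Sq\pc q'$. Step~1 gives $p\bb q$. Hence
$a_Sp\pc p'\bb a_Sp\pc q'$, and Step~2 gives $p'\bb q'$.
\end{proof}

It follows that the negative result of~\cite{NoFin} for strong
bisimilarity does not extend to branching semantics.

\begin{cor}\label{Cor:rbb}
The system $\E_b$, together with the laws
$ax\hmg\tau y\approx a(x\pc y)$, is sound and ground-complete for
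ordinary rooted branching bisimilarity over $\HCCS$.
\end{cor}

\begin{proof}
That congruence includes $\rbb$, and the two sides of each new law have
the same $A$-labelled transitions. This gives soundness. By
Proposition~\ref{Prop:nf}, Lemma~\ref{Lem:circ} and induction on
weight, every process is provably equal to one built from $\nil$,
prefixing and $+$ alone. For such processes, A1--A4 and B1 are
ground-complete~\cite{GW96}.
\end{proof}

\section{(t-)Observational Congruence over $\HCCS$}\label{Sect:weak}

Write $\wk{e}$ for the composition of $\Rightarrow$, $\mv{e}$ and
$\Rightarrow$. The transition relations that underlie Hennessy's
congruence absorb internal steps~\cite{Ac94,He88}, so the premises of
the communication rule are weak transitions. Accordingly, \emph{from
now on the last rule of Table~\ref{tab:sos} is replaced by}
\begin{equation}\label{Eqn:rule}
\frac{p\wk{a}p'\qquad q\wk{\bar a}q'}{p\hmg q\mv{\tau}p'\pc q'}
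\enspace.
\end{equation}
This does not affect CCS terms. Every $A$-labelled transition still
reduces the number of prefixes, so all computations are finite.

\begin{defi}
\emph{Observational equivalence} $\simeq$ is the largest symmetric
relation on processes such that, if $p\simeq q$ and $p\mv{\mu}p'$, then
$q\wk{\mu}q'$ for some $q'\simeq p'$, or else $\mu=\tau$ and
$p'\simeq q$. \emph{Observational congruence} $p\cong q$ holds if every
$A$-labelled transition of either process is matched by the other in
the first of these two ways.

\emph{t-Observational equivalence} and \emph{t-observational
congruence} $\cong_t$ are defined in the same way, using all states and
all events.
\end{defi}

Clearly $\cong_t$ is included in $\cong$. Without
rule~(\ref{Eqn:rule}), neither would be preserved by $\hmg$: both
identify $\tau\bar a$ with $\tau\bar a+\bar a$, yet only the latter
could communicate with $a$. The rule also accounts for the unsoundness
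of HM2 reported in~\cite{Ac94,Split}. Call a process \emph{null} if it
is observationally equivalent to $\nil$, and put
\[
g=\bar a+a\bar a\enspace.
\]
Then $a\hmg(g\pc g)$ has a null $\tau$-derivative, whereas every
$\tau$-derivative of $(a\hmg g)\hmg g$ is equivalent to $g$. We shall
see that no finite set of laws can make up for the loss of HM2.

\begin{thm}\label{Thm:negative}
Let $\Lambda$ be non-empty. Neither $\cong_t$ nor $\cong$ has a finite,
sound and ground-complete axiomatization over $\HCCS$. The same holds
over CCS.
\end{thm}

Fix a name $a$. For $n\geq2$ and $1\leq k\leq n$, put
\[
r_k=a+a^{k+1},\qquad Q=\sum_{k=1}^n ar_k,\qquad
U=\sum_{k=1}^n(ar_k\pc Q)\enspace,
\]
and consider the equations
\[
e_n:\quad a\hmg(Q\hmg Q)\approx(a\hmg Q)\hmg Q\enspace,\qquad\qquad
m_n:\quad Q\pc Q+U\approx U\enspace.
\]
Both follow from $\E$: the first by HM2, M and A3, and the second by M,
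HM1 and A1--A3. Neither contains $\bar a$, so rule~(\ref{Eqn:rule})
makes no difference to them, and they are sound modulo $\cong_t$ and
$\cong$. Theorem~\ref{Thm:negative} is therefore a consequence of the
next two propositions.

\begin{prop}\label{Prop:merge}
No finite set of $\HCCS$ equations that is sound modulo $\cong$ proves
$e_n$ for all $n$.
\end{prop}

\begin{prop}\label{Prop:ccs}
No finite set of CCS equations that is sound modulo $\cong$ proves
$m_n$ for all $n$.
\end{prop}

We prove the first in this section and the second in the next. Only
processes and $A$-labelled transitions are considered from here on, and
$p\wk{\mu}\simeq r$ means that $p\wk{\mu}p'\simeq r$ for some $p'$.

\begin{fact}\label{Fact:weak}\hfill
\begin{enumerate}
\item If $p\simeq p'$ and $q\simeq q'$, then $\mu p\cong\mu p'$ and
  $p\pc q\simeq p'\pc q'$. If moreover $p\cong p'$, then
  $p\hmg q\cong p'\hmg q'$. The relation $\cong$ is a congruence.
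\item The laws A1--A4, M, $\tau(x+y)+x\approx\tau(x+y)$ and the
  commutative monoid laws for $\pc$ are sound modulo $\cong$. Moreover,
  $\tau p\simeq p$.
\item Let $q$ be null. Then $p\hmg q\cong p$. Moreover,
  $q\hmg p\cong\tau p$ if $q$ has a transition, and $q\hmg p\cong\nil$
  otherwise.
\end{enumerate}
\end{fact}

\begin{proof}
The statements that do not mention $\hmg$ are proved as for
CCS~\cite{Mi89}. In (1), a move of $p$ alone is matched by a non-empty
sequence of moves of $p'$, which $p'\hmg q'$ can follow. The premises
of~(\ref{Eqn:rule}) are matched by weak transitions of $p'$ and $q'$.
For M, observe that a transition obtained from~(\ref{Eqn:rule}) is a
$\wk{\tau}$ transition of $p\pc q$. In (3), rule~(\ref{Eqn:rule}) does
not apply, and each transition of $q$ is a $\tau$-transition to a null
process.
\end{proof}

The same argument shows that $\cong_t$ is a congruence. As usual, the
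contexts $[\,\cdot\,]+a^m$ with $m$ large show that $\cong$ and
$\cong_t$ are the largest congruences included in the respective
equivalences.

Call a process \emph{plain} if it is built from $\nil$, prefixing by
$a$, $+$ and $\pc$. Plain processes never perform $\tau$, so $\simeq$
is strong bisimilarity on them. A plain process is now called
\emph{prime} if it is not null and is not equivalent to a parallel
composition of two non-null plain processes. Milner and
Moller~\cite{MM93} proved that, modulo strong bisimilarity, every such
finite process is a parallel composition of primes, unique up to order.
Say that $p$ is a \emph{factor} of $r$ if $r\simeq p\pc q$ for some $q$.

\begin{lem}\label{Lem:plain}\hfill
\begin{enumerate}
\item If $p$ is equivalent to a plain process and $p\Rightarrow p'$,
  then $p'\simeq p$.
\item Every factor of a plain process is equivalent to a plain process.
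  Hence unique decomposition and cancellation apply to such factors.
\item The processes $r_k$, $ar_k$ $(1\leq k\leq n)$ and $Q$ are
  pairwise inequivalent primes.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) holds because a plain process can match $\tau$-steps only by
standing still. For (2), let $p\pc q\simeq T$ with $T$ plain. Running
$q$ to completion shows that $p$ is equivalent to a process reachable
from $T$.

For (3), $r_k$ is prime because $r_k\mv{a}\nil$. Suppose that $ar_k$ or
$Q$ is equivalent to $p\pc q$ with $p,q$ plain and not null. All
derivatives of $p\pc q$ are then equivalent to primes $r_j$. A move of
$p$ shows that $q\simeq r_j$ for some $j$. But then $p\pc q$ has a
derivative equivalent to $p\pc a^j$, which is not prime. Finally, the
$r_k$ have distinct depths, as do the $ar_k$. Only the $r_k$ have a
null derivative, and $Q$, unlike $ar_k$, has two inequivalent
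derivatives.
\end{proof}

We use Fact~\ref{Fact:weak} and Lemma~\ref{Lem:plain} freely below. We
also use the fact that a closed equation is provable from a set $\F$
exactly when its sides are connected by a chain of \emph{steps}. A step
leads from a process $C[\sigma(t)]$ to $C[\sigma(u)]$, where $C$ is a
context with one hole, $\sigma$ is a closed substitution, and
$t\approx u$ or $u\approx t$ is in $\F$.

The idea behind Proposition~\ref{Prop:merge} is that a small axiom
cannot inspect all summands of $Q$. So each step remains valid if a
suitable summand $ar_k$ is replaced by $g$, and that replacement turns
$e_n$ into a false instance of HM2. The index $k$ varies from step to
step, so we must show that the outcome does not depend on it.

Call a term \emph{pure} if $\pc$ does not occur in it. Call a process
\emph{$k$-marked} if it is observationally equivalent to $ar_k$ or to
$a(r_k\pc Q)$. A process is $k$-marked for at most one $k$. For pure
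processes, define $h_k(p)=g$ if $p$ is $k$-marked, and otherwise
\begin{align*}
h_k(\nil)&=\nil,& h_k(p_1+p_2)&=h_k(p_1)+h_k(p_2),\\
h_k(\mu p_1)&=\mu h_k(p_1),& h_k(p_1\hmg p_2)&=h_k(p_1)\hmg h_k(p_2).
\end{align*}
For pure $p$, $p'$ and $C$ we have that
\begin{equation}\label{Eqn:context}
p\cong p'\text{ and }h_k(p)\cong h_k(p')\quad\text{imply}\quad
h_k(C[p])\cong h_k(C[p'])\enspace.
\end{equation}
This follows by induction on $C$, since $C[p]$ is $k$-marked exactly
when $C[p']$ is.

Say that $p$ \emph{vanishes} if $p\wk{\tau}\simeq\nil$. This property
is invariant under $\cong$. The key to the proof is the following
statement.

\begin{lem}\label{Lem:key}
Let $P\cong a(Q\pc Q)$ be pure. Then $h_k(P)$ vanishes either for all
$k\in\{1,\dots,n\}$ or for none. The former holds for the left-hand
side of $e_n$, and the latter for its right-hand side.
\end{lem}

\begin{proof}[Proof of Proposition~\ref{Prop:merge}, assuming
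Lemma~\ref{Lem:key}]
Suppose that a finite sound set $\F$ proves every $e_n$. Eliminate
$\pc$ from the axioms and proofs by reading M as its definition. This
preserves soundness and leaves $e_n$ unchanged, so we may assume that
all terms involved are pure. Choose $n\geq2$ larger than the total
number of subterms of the two sides of any axiom.

Every process in a chain of steps for $e_n$ is congruent to
$a(Q\pc Q)$. Consider a step from $C[\sigma(t)]$ to $C[\sigma(u)]$. By
the choice of $n$, there is a $k$ such that $\sigma(v)$ is not
$k$-marked for any subterm $v$ of $t$ or $u$. Put
$\sigma'(x)=h_k(\sigma(x))$. Then
\[
h_k(\sigma(t))=\sigma'(t)\cong\sigma'(u)=h_k(\sigma(u))\enspace,
\]
and so $h_k(C[\sigma(t)])\cong h_k(C[\sigma(u)])$
by~(\ref{Eqn:context}). Hence both ends of the step satisfy the same
alternative of Lemma~\ref{Lem:key}. The same is then true of the two
sides of $e_n$, a contradiction.
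\end{proof}

We are left to prove Lemma~\ref{Lem:key}. Call $p$ \emph{$k$-free} if
no computation of $p$ that contains a visible action ends in a process
equivalent to $r_k$. Null processes are $k$-free, and so are processes
equivalent to $a$ or to $ar_j$ with $j\neq k$. A $k$-marked process is
not $k$-free. Call a pure process \emph{reduced} if no occurrence of
$\hmg$ in it has a null argument.

\begin{lem}\label{Lem:reduce}
Let $p$ be pure.
\begin{enumerate}
\item If $p$ is $k$-free, then $h_k(p)\cong p$.
\item There is a reduced $p'\cong p$ such that $h_k(p')\cong h_k(p)$
  for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) by structural induction. The arguments of a $k$-free
prefix or sum are $k$-free. Let $p=p_1\hmg p_2$. A non-empty
computation of $p_1$ can be performed by $p$ and followed by a complete
run of $p_2$, so $p_1$ is $k$-free. If $p_1$ has no transitions, then
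neither has $h_k(p_1)\cong p_1$, and both $p$ and $h_k(p)$ are
congruent to $\nil$. Otherwise $p$ can run $p_1$ to completion and
reach a process equivalent to $p_2$, so $p_2$ is $k$-free too.

For (2), replace a subterm $p_1\hmg p_2$ with a null argument by the
congruent process $p_1$, $\tau p_2$ or $\nil$ given by
Fact~\ref{Fact:weak}(3). If the subterm is $k$-marked, then so is its
replacement, and $h_k$ maps both to $g$. If not, their images are
congruent by (1), applied to the null argument, and
Fact~\ref{Fact:weak}(3). Now use~(\ref{Eqn:context}), and repeat. Each
replacement removes an occurrence of $\hmg$.
\end{proof}

For $T\in\{Q,Q\pc Q\}$, write $p\sqsubseteq T$ if every
$\tau$-derivative of $p$ is equivalent to $T$, and every other
transition of $p$ has label $a$ and a target equivalent to a derivative
of $T$. Note that $p\simeq T$ implies $p\sqsubseteq T$, that
$\tau p\sqsubseteq T$ implies $p\simeq T$, and that
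$p_1+p_2\sqsubseteq T$ implies $p_1,p_2\sqsubseteq T$. Up to
equivalence, the derivatives of $Q$ are the $r_j$, and those of
$Q\pc Q$ are the $r_j\pc Q$.

If rule~(\ref{Eqn:rule}) applies to $p_1\hmg p_2$, then some
computation of this process contains two complementary actions. So the
rule does not apply when $p_1\hmg p_2\sqsubseteq T$, or when
$p_1\hmg p_2$ is equivalent to a plain process.

\begin{lem}\label{Lem:shape}
Let $p\sqsubseteq T$ be reduced and of the form $ap_1$ or
$p_1\hmg p_2$. Then either $p\cong aT'$ for a derivative $T'$ of $T$,
or else $T=Q\pc Q$, $p=p_1\hmg p_2$, $p_1\sqsubseteq Q$ and
$p_2\simeq Q$.
\end{lem}

\begin{proof}
The case of a prefix is clear. Let $p=p_1\hmg p_2$. Since $p_1$ is not
null, $p\wk{a}p_1'\pc p_2$ for some $p_1'$. So $p_2$ is a non-null
factor of a derivative $T'$ of $T$, where $T'$ is equivalent to $r_j$
or to $r_j\pc Q$.

If $r_j$ is a factor of $p_2$, then it is a factor of every derivative
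of $p$. It is not a factor of $T$, nor of any derivative of $T$
inequivalent to $T'$. Hence $p\cong aT'$. Otherwise $T=Q\pc Q$ and
$p_2\simeq Q$, and cancelling $Q$ from the derivatives of $p$ gives
$p_1\sqsubseteq Q$.
\end{proof}

Fix $k$. Put $g_k=g$, $g_j=ar_j$ for $j\neq k$, and
$G=\sum_{j=1}^ng_j$. For $p\sqsubseteq Q$, let $I(p)$ be the set of
indices $j$ with $p\wk{a}\simeq r_j$.

\begin{lem}\label{Lem:Q}
Let $p\sqsubseteq Q$ be reduced. Then $h_k(p)\cong\tau G$ if $p$ has a
$\tau$-transition, and $h_k(p)\cong\sum_{j\in I(p)}g_j$ otherwise. In
particular, $p\simeq Q$ implies $h_k(p)\simeq G$.
\end{lem}

\begin{proof}
We use structural induction. If $p$ is $k$-marked, then
$p\simeq ar_k$, because $r_k\pc Q$ is equivalent to no $r_j$. So $p$
has no $\tau$-transition, $I(p)=\{k\}$ and $h_k(p)=g_k$.

Assume that $p$ is not $k$-marked. The case $p=\nil$ is trivial. If
$p=\tau p_1$, then $p_1\simeq Q$, so $h_k(p_1)\simeq G$ and
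$h_k(p)\cong\tau G$. For a sum, combine the induction hypotheses using
A1--A4 and $\tau(x+y)+x\approx\tau(x+y)$. In the remaining cases
Lemma~\ref{Lem:shape} gives $p\cong ar_j$, where $j\neq k$, and
Lemma~\ref{Lem:reduce}(1) applies.
\end{proof}

\begin{lem}\label{Lem:QQ}
Let $p\sqsubseteq Q\pc Q$ be reduced, with $p\wk{a}\simeq r_k\pc Q$.
Then $h_k(p)\wk{\bar a}\simeq\nil$.
\end{lem}

\begin{proof}
We use structural induction. If $p$ is $k$-marked, then
$h_k(p)=g\mv{\bar a}\nil$. Assume that it is not. If $p$ is a sum or a
$\tau$-prefix, apply the induction hypothesis to an argument that has
the given weak transition.

Otherwise Lemma~\ref{Lem:shape} applies, and its first alternative
would make $p$ $k$-marked. So $p=p_1\hmg p_2$ with $p_1\sqsubseteq Q$
and $p_2\simeq Q$. We have $k\in I(p_1)$. This is clear if $p_1$ has a
$\tau$-transition. If it has none, the given weak transition begins
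with a move $p_1\mv{a}p_1'$ such that $p_1'\pc p_2\simeq r_k\pc Q$, and
we cancel $Q$. By Lemma~\ref{Lem:Q},
$h_k(p_1)\wk{a}\simeq\bar a$ and $h_k(p_2)\wk{\bar a}\simeq\nil$.
Rule~(\ref{Eqn:rule}) now gives $h_k(p)$ a $\tau$-derivative equivalent
to $\bar a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:key}]
By Lemma~\ref{Lem:reduce}(2) we may assume that $P$ is reduced, as both
sides of $e_n$ are. Put $T_1=Q$, $T_2=Q\pc Q$ and $T_0=\nil$.

Consider any reduced $R\cong aT_m$, written as a sum of terms that are
not sums. Each summand other than $\nil$ has a transition, and is
therefore congruent to $aT_m$. No summand or partial sum is $k$-marked,
so $h_k$ acts on $R$ summand by summand. By unique decomposition, a
summand other than $\nil$ is either $ap$ with $p\simeq T_m$, or
$R_1\hmg p$ with $p\simeq T_i$ and $R_1\cong aT_{m-i}$ for some
$1\leq i\leq m$.

For $m=1$, Lemmas~\ref{Lem:reduce}(1) and~\ref{Lem:Q} show that
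$h_k(R)$ is congruent to one of
\begin{equation}\label{Eqn:X}
aG,\qquad a\hmg G,\qquad aG+a\hmg G\enspace.
\end{equation}
For $R=P$, we find three kinds of summands besides $\nil$.
\begin{enumerate}
\item A summand $ap$. Its image has no $\tau$-transition.
\item A summand $R_1\hmg p$ with $R_1\cong aQ$ and $p\simeq Q$. Its
  image is congruent to $X\hmg G$, where $X$ is listed
  in~(\ref{Eqn:X}). The process $G$ has no $\tau$-transition, and its
  only $\bar a$-derivative is $\nil$. So the only possible weak
  transitions of $X$ are an $a$-transition to $G$ or $\nil\pc G$, and a
  $\tau$-transition to $\nil\pc\nil$. Hence every $\tau$-derivative of
  $X\hmg G$ is equivalent to $G$, and the image does not vanish.
\item A summand $R_1\hmg p$ with $R_1\cong a$ and $p\simeq Q\pc Q$. Its
  image is congruent to $a\hmg h_k(p)$, which vanishes by
  Lemma~\ref{Lem:QQ} and rule~(\ref{Eqn:rule}).
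\end{enumerate}
Thus $h_k(P)$ vanishes exactly when $P$ has a summand of the third
kind, a condition that does not involve $k$. The left-hand side of
$e_n$ is of the third kind, and its right-hand side is of the second.
\end{proof}

\section{(t-)Observational Congruence over CCS}\label{Sect:ccs}

It remains to prove Proposition~\ref{Prop:ccs}. The equations $m_n$ are
a variant of those that Moller used for strong congruences, and the
device of adding a long summand to the value of a variable is also
his~\cite{Mo90a,Mo90b}. Our task is to make the argument work when
proofs may introduce $\tau$'s.

Every prefix of a CCS process is executed in some computation. So a CCS
process congruent to $U$ contains no actions other than $a$ and $\tau$.
All processes in this section are CCS processes of that sort, and hence
never communicate.

An occurrence of a subterm is \emph{exposed} if it is not in the scope
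of a visible prefix. Its \emph{siblings} are the other arguments of the
operators $\pc$ above it. Its \emph{environment} is the parallel
composition of its siblings, or $\nil$ if there are none. Structural
induction on $P$ gives the following.

\begin{fact}\label{Fact:env}\hfill
\begin{enumerate}
\item If $p$ is exposed in $P$ with environment $q$, and $p\wk{a}p'$,
  then $P\wk{a}\simeq p'\pc q$.
\item In a computation $P\wk{a}P'$, the action $a$ is performed by an
  exposed occurrence of some $ap$ in $P$. If $q$ is its environment,
  then $p\pc q\Rightarrow P''\simeq P'$ for some $P''$.
\end{enumerate}
\end{fact}

A \emph{square} in $P$ is an exposed occurrence of a process
$p_1\pc p_2$ with $p_1\simeq p_2\simeq Q$. The left-hand side of $m_n$
has a square and the right-hand side has none. We shall show that steps
using small axioms preserve the existence of a square.

\begin{lem}\label{Lem:square}
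Let $p$ be exposed in $P\cong U$ with environment $q$, and let
$p\wk{a}\simeq r_i$.
\begin{enumerate}
\item Either $q\simeq Q$, or $q\simeq ar_k$ for some $k$.
\item If $q\simeq Q$ and also $p\wk{a}\simeq r_j$ with $j\neq i$, then
  $P$ has a square.
\end{enumerate}
\end{lem}

\begin{proof}
By Fact~\ref{Fact:env}(1), $r_i\pc q$ is equivalent to a derivative of
$U$. These have the form $r_k\pc Q$ or $ar_k\pc r_l$, so (1) follows by
unique decomposition.

In (2), since $Q$ is prime, one sibling $p_2$ of $p$ is equivalent to
$Q$ and the others are null. Let $p_1$ be the process that contains $p$
and is composed in parallel with $p_2$. Then $p_2$ is exposed, with an
environment equivalent to $p_1$. By (1), $p_1$ is equivalent to $Q$ or
to some $ar_k$. The latter is impossible, since $p_1\wk{a}\simeq r_i$
and $p_1\wk{a}\simeq r_j$.
\end{proof}

Let $L(p)$ be the set of all $l$ such that some maximal computation of
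$p$ contains exactly $l$ visible actions. This set is invariant under
$\simeq$, and $p\Rightarrow p'$ implies $L(p')\subseteq L(p)$.

\begin{lem}\label{Lem:transfer}
Let $t\approx u$ be sound modulo $\cong$, and let $\sigma$ be a closed
substitution such that $\sigma(t)$ and $\sigma(u)$ contain only the
actions $a$ and $\tau$. Suppose that $x$ has an exposed occurrence in
$t$ with environment $v$, and that $\sigma(x)$ is not null. Then $x$
has an exposed occurrence in $u$ whose environment $v'$ satisfies
$L(\sigma(v))\subseteq L(\sigma(v'))$.
\end{lem}

\begin{proof}
Let $d$ exceed the number of prefixes in $\sigma(t)$ and in
$\sigma(u)$. Let $\sigma'$ agree with $\sigma$, except that
$\sigma'(x)=\sigma(x)+a^{d+1}$. Call the added summands \emph{long}.

Let $w$ be $u$, or the environment of an occurrence in $t$ or $u$.
Since $\sigma(x)$ has a transition, a computation of $\sigma'(w)$ that
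has not entered a long summand can be completed without entering one.
The maximal computations that avoid long summands correspond to the
maximal computations of $\sigma(w)$, and have fewer than $d$ visible
actions. All other maximal computations have more than $d$. Hence
\begin{equation}\label{Eqn:L}
L(\sigma(w))=\{\,l\in L(\sigma'(w))\mid l<d\,\}\enspace.
\end{equation}

By Fact~\ref{Fact:env}(1) and soundness,
$\sigma'(u)\wk{a}P'\simeq a^d\pc\sigma'(v)$ for some $P'$. Every member
of $L(P')$ is at least $d$, so this computation has entered a long
summand. By Fact~\ref{Fact:env}(2), $x$ has an exposed occurrence in
$u$, with environment $v'$ say, such that
$a^d\pc\sigma'(v')\Rightarrow P''\simeq P'$. Therefore
$L(a^d\pc\sigma'(v))\subseteq L(a^d\pc\sigma'(v'))$. Subtracting $d$
gives $L(\sigma'(v))\subseteq L(\sigma'(v'))$, and the claim follows
from~(\ref{Eqn:L}).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:ccs}]
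Let $\F$ be finite and sound, and choose $n\geq2$ larger than the
number of symbols in any of its axioms. Consider a step from
$P=C[\sigma(t)]$ to $P'=C[\sigma(u)]$, where $P\cong U$ has a square.
It suffices to show that $P'$ has one. We distinguish three cases,
according to the position of the head operator of the square.
\begin{itemize}
\item \textsc{It lies in $C$.} Since $\sigma(t)\cong\sigma(u)$, the
  same operator heads a square in $P'$.

\item \textsc{It lies in $\sigma(x)$, for an occurrence of $x$ in $t$.}
  This occurrence and the hole of $C$ are exposed. By
  Lemma~\ref{Lem:transfer}, $x$ has an exposed occurrence in $u$, and
  the copy of $\sigma(x)$ there contains a square of $P'$.

\item \textsc{It heads a subterm $t_1\pc t_2$ of $t$.} The hole of $C$
  is exposed. Lemma~\ref{Lem:square}(1), applied to $\sigma(t_1)$,
  shows that the environment of the square is null. So the environment
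  of the hole is null as well.

  For each $j$ we have $\sigma(t_1)\wk{a}\simeq r_j$. By both parts of
  Fact~\ref{Fact:env} and Lemma~\ref{Lem:plain}(1), there is an exposed
  occurrence of some $ap_j$ in $\sigma(t_1)$ whose environment $q_j$
  there satisfies $p_j\pc q_j\simeq r_j$. These $n$ occurrences are
  distinct. By the choice of $n$, two of them, with indices $i\neq j$,
  lie in the copy of $\sigma(x)$ at one exposed occurrence of a
  variable $x$ in $t_1$. The environment of this copy in $\sigma(t_1)$
  is a factor of both $r_i$ and $r_j$, so it is null. It follows that
  \[
  \sigma(x)\wk{a}\simeq r_i,\qquad\sigma(x)\wk{a}\simeq r_j,\qquad
  \sigma(v)\simeq Q\enspace,
  \]
  where $v$ is the environment of that occurrence of $x$ in $t$.

  By Lemma~\ref{Lem:transfer}, $\sigma(x)$ has an exposed occurrence in
  $P'$ with an environment $q$ such that $L(Q)\subseteq L(q)$. Now
  $L(Q)=\{2,\dots,n+2\}$ is not included in $L(ar_k)=\{2,k+2\}$ for any
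  $k$. So $q\simeq Q$ by Lemma~\ref{Lem:square}(1), and $P'$ has a
  square by Lemma~\ref{Lem:square}(2).
\end{itemize}
Hence $\F$ does not prove $m_n$. This establishes the proposition, and
completes the proof of Theorem~\ref{Thm:negative}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ac94} L.~Aceto. On ``Axiomatising finite concurrent
processes''. \emph{SIAM J. Comput.} 23(4):852--863, 1994.

\bibitem{Lost} L.~Aceto, E.~Anastasiadi, V.~Castiglioni,
A.~Ing\'olfsd\'ottir and B.~Luttik. In search of lost time:
Axiomatising parallel composition in process algebras. In \emph{Proc.
LICS 2021}. arXiv:2105.00735.

\bibitem{Two} L.~Aceto, V.~Castiglioni, W.~Fokkink,
A.~Ing\'olfsd\'ottir and B.~Luttik. Are two binary operators necessary
to obtain a finite axiomatisation of parallel composition? \emph{ACM
Trans. Comput. Log.} 23(4), 2022. arXiv:2010.01943.

\bibitem{Branching} L.~Aceto, V.~Castiglioni, A.~Ing\'olfsd\'ottir and
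B.~Luttik. On the axiomatisation of branching bisimulation congruence
over CCS. In \emph{Proc. CONCUR 2022}, LIPIcs 243. arXiv:2206.13927.

\bibitem{WeakPos} L.~Aceto, V.~Castiglioni, A.~Ing\'olfsd\'ottir and
B.~Luttik. Axiomatising weak bisimulation congruences over CCS with
left merge and communication merge. \emph{Theoret. Comput. Sci.}
1047:115325, 2025.

\bibitem{WeakNeg} L.~Aceto, V.~Castiglioni, A.~Ing\'olfsd\'ottir and
B.~Luttik. Non finite axiomatisability of weak bisimulation-based
congruences. \emph{Theoret. Comput. Sci.} 1054:115453, 2025.

\bibitem{AFGI96} L.~Aceto, W.~Fokkink, R.~van Glabbeek and
A.~Ing\'olfsd\'ottir. Axiomatizing prefix iteration with silent steps.
\emph{Inform. and Comput.} 127(1):26--40, 1996.

\bibitem{NoFin} L.~Aceto, W.~Fokkink, A.~Ing\'olfsd\'ottir and
B.~Luttik. CCS with Hennessy's merge has no finite-equational
axiomatization. \emph{Theoret. Comput. Sci.} 330(3):377--405, 2005.

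\bibitem{Split} L.~Aceto, W.~Fokkink, A.~Ing\'olfsd\'ottir and
B.~Luttik. Split-2 bisimilarity has a finite axiomatization over CCS
with Hennessy's merge. \emph{Log. Methods Comput. Sci.} 1(1:3):1--12,
2005.

\bibitem{Base} L.~Aceto, W.~Fokkink, A.~Ing\'olfsd\'ottir and
B.~Luttik. A finite equational base for CCS with left merge and
communication merge. \emph{ACM Trans. Comput. Log.} 10(1), 2009.
arXiv:cs/0608001.

\bibitem{Ba96} T.~Basten. Branching bisimilarity is an equivalence
indeed! \emph{Inform. Process. Lett.} 58(3):141--147, 1996.

\bibitem{BK84} J.~Bergstra and J.~W.~Klop. Process algebra for
synchronous communication. \emph{Inform. and Control} 60:109--137,
1984.

\bibitem{GW96} R.~van Glabbeek and W.~P.~Weijland. Branching time and
abstraction in bisimulation semantics. \emph{J. ACM} 43(3):555--600,
1996.

\bibitem{He88} M.~Hennessy. Axiomatising finite concurrent processes.
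\emph{SIAM J. Comput.} 17(5):997--1017, 1988.

\bibitem{HM85} M.~Hennessy and R.~Milner. Algebraic laws for
nondeterminism and concurrency. \emph{J. ACM} 32(1):137--161, 1985.

\bibitem{Mi89} R.~Milner. \emph{Communication and Concurrency}.
Prentice-Hall, 1989.

\bibitem{MM93} R.~Milner and F.~Moller. Unique decomposition of
processes. \emph{Theoret. Comput. Sci.} 107(2):357--363, 1993.

\bibitem{Mo90a} F.~Moller. The importance of the left merge operator in
process algebras. In \emph{Proc. ICALP 1990}, LNCS 443, pages 752--764.

\bibitem{Mo90b} F.~Moller. The nonexistence of finite axiomatisations
for CCS congruences. In \emph{Proc. LICS 1990}, pages 142--153.

\end{thebibliography}

\end{document}
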